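\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\HS}{\mathbb H}\newcommand{\FF}{\mathbb F}
\newcommand{\Ga}{\Gamma}\newcommand{\ga}{\gamma}
\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}\newcommand{\cD}{\mathcal D}
\newcommand{\rmM}{\mathrm M}\newcommand{\rmS}{\mathrm S}\newcommand{\rmT}{\mathrm T}
\newcommand{\sfT}{\mathsf T}\newcommand{\sfA}{\mathsf A}
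\newcommand{\SL}{\mathrm{SL}_2}\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}\newcommand{\Mat}{\mathrm{Mat}_2}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Modular forms of almost every level can be expressed by Eisenstein series of the same level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:} Fix positive integers $k$ and $l$ and a prime $q$. We prove that for all sufficiently large $N$ prime to $q$, every modular form of weight $k+l$ for $\Ga(N)$ is a linear combination of products of two Eisenstein series of weights $k$ and $l$ for the same group $\Ga(N)$. Hence the auxiliary level in a theorem of Raum and Xia can be given its optimal value for all large odd levels, for all large prime powers, and for a set of levels of density one.
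\\[.35em]
\textsf{\textbf{products of Eisenstein series $\cdot$ theta lifts $\cdot$ mass equidistribution}}
\\
\textsf{\textbf{MSC Primary: 11F11 $\cdot$ MSC Secondary: 11F27, 11F67, 11F25}}}

\bigskip

\noindent
Rankin~\cite{Ran} evaluated the scalar product of a Hecke eigenform with a product of two Eisenstein series in terms of two critical $L$-values. Together with the theory of periods, his formula shows that products of at most two Eisenstein series span the modular forms of level one; see Kohnen--Zagier~\cite{KZ}, and~\cite{BvI} for a recent elementary proof. Borisov--Gunnells~\cite{BG} and Dickson--Neururer~\cite{DN} obtained analogues at higher level. In these results the weights of the two factors vary. Raum~\cite{Rau} and Raum--Xia~\cite{RX} showed that one may fix both weights, at the cost of raising the level. Ni~\cite{Ni} has a related result for cusp forms of level one. We show that for almost all levels this cost can be avoided.

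Let $\cE_k(N)$ be the space of holomorphic Eisenstein series of weight $k$ for $\Ga(N)$. It is spanned by the expansions at all cusps of the Eisenstein series for $\Ga_1(N)$, so it is the space of the same name in~\cite{RX}. A dot between two spaces denotes the span of all products. The main theorem of~\cite{RX} provides a level $N_0$ with
\begin{equation}\label{eq:RX}
\rmM_{k+l}(\Ga(N))\subseteq\cE_{k+l}(N)+\cE_k(N_0)\cdot\cE_l(N_0),
\end{equation}
and for $k+l\ge3$ it removes the first summand after enlarging $N_0$. The explicit values of $N_0$ given there grow at least quadratically with $N$. The best one can hope for is $N_0=N$. For $k=l=1$ and $N\ge3$ this is a theorem of Khuri-Makdisi~\cite[Theorem~5.1]{KM}. We treat all pairs of weights.

\begin{maintheorem}\label{thm:main}
Let $k$ and $l$ be positive integers and let $q$ be a prime. There is a constant $N_*=N_*(k,l,q)$ such that
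\begin{equation}\label{eq:main}
\rmM_{k+l}(\Ga(N))=\cE_k(N)\cdot\cE_l(N)
\end{equation}
for all $N\ge N_*$ with $q\nmid N$.
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}
\item For fixed weights, \eqref{eq:main} holds for all but finitely many odd $N$ and all but finitely many prime powers $N$. The levels at which it fails have density zero, since all but finitely many of them are divisible by any given prime.
\item A lower bound on $N$ that depends on the weights is necessary. If $N\ge3$ and $\Ga(N)$ has $c$ cusps, the left side of~\eqref{eq:main} has dimension $c\,((k+l-1)N/12+1/2)$ and the right side has dimension at most $c^2$. As $c<N^2/2$, equality forces $N>(k+l-1)/6$.
\item For every $N$, Theorem~\ref{thm:old} and Lemma~\ref{la:constant} show that~\eqref{eq:RX} holds without its first summand for all sufficiently large multiples $N_0$ of $N$.
\item We expect~\eqref{eq:main} for all large $N$, but we do not prove this. Our argument needs a Hecke operator at a fixed prime that does not divide $N$, so it leaves open levels that are divisible by every small prime. It also gives no effective value of $N_*$.
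\end{enumerate}
\end{mainremark}

The proof departs from earlier work in three respects. First, it does not isolate Hecke eigenforms. Khuri-Makdisi can do so because he proves that $\cE_1(N)\cdot\cE_1(N)$ is stable under Hecke operators. In general this is false, already for $N=1$, and in~\cite{Rau,RX} the Hecke operators that isolate an eigenform raise the level. We start from an arbitrary cusp form orthogonal to the cusp forms in $\cE_k(N)\cdot\cE_l(N)$. A theta lift turns it into a form $\Xi(z,\tau)=\sum y_\phi\,\phi(z)\otimes\phi(\tau)$ in two variables, where $\phi$ runs through eigenforms. The mass of $\Xi$ in either variable alone is an average of masses of eigenforms, without cross terms.

Second, we read the orthogonality as an inequality. By a formula of Khuri-Makdisi--Raji~\cite{KMR}, it says that a double period of $\Xi$ vanishes up to boundary terms. We deduce that, when $\tau$ is high in the cusp, the mean height of $z$ with respect to the mass of $\Xi$ is bounded. This remains true after applying a fixed polynomial in the Hecke operator $\rmT_q$.

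Third, equidistribution takes over the role of nonvanishing theorems for twisted $L$-values. The height has infinite mean on the modular curve, and we derive a contradiction from the equidistribution of the mass of eigenforms. We obtain the form of it that we need by the method of Holowinsky--Soundararajan~\cite{HS}, following the work of Nelson~\cite{Nel}, Nelson--Pitale--Saha~\cite{NPS}, and Hu~\cite{Hu} on newforms of large level. We combine it with a statement on approximate eigenfunctions on the Hecke tree at $q$. A single Hecke tree was used for a different purpose by Brooks--Lindenstrauss~\cite{BL}.

\section{Preliminaries}

By symmetry and by Khuri-Makdisi's theorem, we may assume that $k\ge l$ and $w:=k+l\ge3$. Implied constants may depend on $k$, $l$, and $q$. We put $\Ga=\SL(\ZZ)$ and
\[
S=\sm0{-1}10,\qquad T=\sm1101,\qquad T'=STS^{-1},\qquad\iota=\diag(1,-1).
\]
For $z=x+iy\in\HS$ let $d\mu=y^{-2}dx\,dy$ and $\hgt(z)=\max_{\ga\in\Ga}\operatorname{Im}\ga z$. We write $e(x)=e^{2\pi ix}$, $A^\#$ for the adjugate of a matrix $A$, and $\Delta_n$ for the set of integral matrices of determinant $n$.

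\subsection{Types}

A \emph{type of level $N$} is a unitary representation $\rho$ of $\GL(\ZZ)$ on a finite dimensional space $V$ that is trivial on $\Ga(N)$. A \emph{primitive type of level $N$} is an irreducible unitary representation $\rho$ of $\GL(\ZZ/N)$ such that $\rho(T)$ has order $N$. Let $V_n$ be the eigenspace of $\rho(T)$ for the eigenvalue $e(n/N)$, so that $\rho(\iota)V_n=V_{-n}$. Superscripts denote fixed vectors, and we set
\[
V^\partial=V^T+V^{T'}=V^T+\rho(S)V^T.
\]
By Selberg's theorem, $\Ga$ has property $(\tau)$ with respect to congruence subgroups~\cite[Chapter~4]{Lub}. Since $T$ and $T'$ generate $\Ga$, this gives, with an absolute constant,
\begin{equation}\label{eq:tau}
\dist(v,V^\Ga)\ll\|(1-\rho(T))v\|+\|(1-\rho(T'))v\|\qquad(v\in V).
\end{equation}

\subsection{Modular forms}

For $g=\sm abcd$ of positive determinant put $(G|g)(z)=(\det g)^{w/2}(cz+d)^{-w}G(gz)$. Let $L^2_w(\rho)$ be the Hilbert space of functions $G:\HS\to V$ with $G|\ga=\rho(\ga)G$ for $\ga\in\Ga$ and with finite norm $\|G\|^2=\int_{\Ga\backslash\HS}\|G(z)\|^2y^w\,d\mu$. Let $\rmS_w(\rho)$ be its subspace of holomorphic cusp forms. We normalize Fourier coefficients by
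\[
G(z)=\sum_{n\ge1}c_G(n)\,\nu^{(w-1)/2}e(\nu z),\qquad\nu=n/N,\quad c_G(n)\in V_n.
\]
With $W(x)=\int_x^\infty t^{w-2}e^{-4\pi t}dt$, Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_nW(H\nu)\|c_G(n)\|^2=\int_H^\infty\!\!\int_0^1\|G(z)\|^2y^w\,d\mu.
\end{equation}
The right side is at most $\|G\|^2$ for $H\ge1$. For $H\le1$ it is $\ll\|G\|^2/H$, because the region meets each $\Ga$-orbit $O(1/H)$ times. Moreover, any $N$ consecutive coefficients are mutually orthogonal. Therefore
\begin{equation}\label{eq:bounded}
\sum_{\nu\le X}\|c_G(n)\|^2\ll X\|G\|^2\quad(X\ge1),\qquad
\Big\|\sum_nm(\nu)c_G(n)\Big\|\ll\|G\|\quad\text{if }m(\nu)\ll e^{-\nu}.
\end{equation}
For $1\le j\le w-1$ define the period $r_j(G)=\int_0^\infty G(iy)y^{j-1}dy$. Splitting the integral at $y=1$ gives
\begin{equation}\label{eq:split}
r_j(G)=I_j(G)+i^w\rho(S)I_{w-j}(G),\qquad I_j(G)=\sum_nm_j(\nu)c_G(n),
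\end{equation}
where $m_j(\nu)=\nu^{(w-1)/2}\int_1^\infty e^{-2\pi\nu y}y^{j-1}dy$. We have $m_j(\nu)\asymp\nu^{(w-1)/2-j}$ for $\nu\le1$ and $m_j(\nu)\ll e^{-\nu}$ for $\nu\ge1$.

\subsection{Hecke operators}

Let $\rho$ be primitive with central character $\omega$. For rational $g$ of positive determinant that is invertible modulo $N$, put $G|_\rho g=\rho(g)^{-1}G|g$. For $b$ prime to $N$ set
\[
\rmT_bG=b^{-1/2}\sum_{g\in\Ga\backslash\Delta_b}G|_\rho g,\qquad D_b=\rho(\diag(1,b)).
\]
These operators act on $L^2_w(\rho)$, commute, and satisfy $\rmT_b^*=\omega(b)\rmT_b$. Upper triangular representatives give $c_{\rmT_bG}(1)=D_b^{-1}c_G(b)$ and, if $q\nmid N$,
\begin{equation}\label{eq:hecke}
c_{\rmT_qG}(n)=D_q^{-1}c_G(qn)+\rho(\diag(q,1))^{-1}c_G(n/q).
\end{equation}
An \emph{eigenform} is a common eigenvector $\phi\in\rmS_w(\rho)$ of norm one. We write $\lambda(b)$ for its eigenvalues, so that $c_\phi(b)=\lambda(b)D_bc_\phi(1)$. If $q\nmid N$, we choose a square root $\zeta$ of $\omega(q)$ and put $\sfT=\zeta\rmT_q$. This operator is self-adjoint. By Deligne's theorem its eigenvalues on $\rmS_w(\rho)$ lie in $[-2,2]$.

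\section{Primitive types and their eigenforms}

In this section $\phi$ is an eigenform for a primitive type $\rho=\bigotimes_p\rho_p$ of large level $N=\prod p^{n_p}$. We write $X\lessapprox X'$ for $X\ll(\log\log N)^{O(1)}X'$.

\begin{lemma}\label{la:mult-one}
We have $c_\phi(1)\ne0$ and $V_1=\CC c_\phi(1)$.
\end{lemma}
\begin{proof}
Each $\rho_p(T)$ has an eigenvalue of order $p^{n_p}$, so $V_b\ne0$ for some unit $b$. Since $V_b=D_bV_1$, we get $V_1\ne0$. Let $\xi$ be a nonzero functional on $V_1$, extended by zero to the other eigenspaces. If $\xi(c_\phi(1))=0$, then $\xi(D_b^{-1}\phi)=0$ for all units $b$. By modularity $\xi(D_b^{-1}\rho(\ga)\phi)=0$ for all $\ga\in\Ga$, and irreducibility gives $\phi=0$. Thus no nonzero functional on $V_1$ vanishes at $c_\phi(1)$.
\end{proof}

The adelic lifts of the components of $\phi$ lie in a single cuspidal representation $\pi$ of $\GL$. It is everywhere tempered and its conductor divides $N^2$. The components span a copy of $\rho^\vee$. By Lemma~\ref{la:mult-one} this is the only copy in the finite part of $\pi$, so it is a tensor product of local copies.

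For $p\mid N$ choose an orthonormal basis $\xi_1,\dots,\xi_{d_p}$ of the local copy in the Kirillov model of $\pi_p$. We use an unramified additive character and give $\ZZ_p$, $\ZZ_p^\times$, and $\PGL(\ZZ_p)$ volume one. The function $d_p^{-1}\sum_i|\xi_i(t)|^2$ depends only on $|t|$ and vanishes for $|t|>p^{n_p}$. Let $\beta_p(j)$ be its value at $t=p^{j-n_p}$. Then $\sum_{j\ge0}\beta_p(j)=1$.

Write $n_0$ for the largest divisor of $n$ composed of primes dividing $N$, and put $\beta(n_0)=\prod_{p\mid N}\beta_p(v_p(n_0))$. The factorization of Whittaker functions gives
\begin{equation}\label{eq:coefficients}
\|c_\phi(n)\|^2=\kappa\,n_0\,\beta(n_0)\,|\lambda(n/n_0)|^2,\qquad\kappa\lessapprox\frac1{N\,L(1,\ad\pi)}.
\end{equation}
To see the bound on the constant $\kappa$, let $X\to\infty$ in~\eqref{eq:bounded}. This gives $\kappa NR\ll1$, where $R\gtrapprox L(1,\ad\pi)$ is the residue of $\sum_{(n,N)=1}|\lambda(n)|^2n^{-s}$ at $s=1$.

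\begin{lemma}\label{la:tails}
With $\eta=1/72$ we have $\sum_j\beta_p(j)p^{\eta j}\ll1$, with an absolute constant.
\end{lemma}
\begin{proof}
Write $n=n_p$. It suffices to show that $t_j=\sum_{i\ge j}\beta_p(i)$ is $O(p^{-j/36})$. For $j\le n$, the number $d_pt_j$ is the dimension of the subspace of $\rho_p$ fixed by $T^{p^{n-j}}$. If $n=1$, the character table of $\GL(\FF_p)$ gives $t_1\le2/(p+1)$.

If $1\le j\le n/2$, the matrices congruent to $1$ modulo $p^{n-j}$ form an abelian normal subgroup of $\GL(\ZZ/p^n)$. By Clifford's theorem, its characters in $\rho_p$ form one orbit and have equal multiplicities. Fix one of them. Its value at $gT^{p^{n-j}}g^{-1}$ is $e((\det g)^{-1}Q(a,c)/p^j)$, where $a,c$ form the first column of $g$ and $Q$ is a binary quadratic form. Since $\rho_p(T)$ has order $p^n$, the form $Q$ is nonzero modulo $p$. It therefore vanishes on a proportion $O(p^{-j/2})$ of $\mathbb P^1(\ZZ/p^j)$, and $t_j\ll p^{-j/2}$. As $t_j$ is nonincreasing and $\max(1,\lfloor n/2\rfloor)\ge n/3$, the claim follows for $j\le6n$.

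In general, $t_j$ is the average of $\langle\pi_p\sm1x01\xi_i,\xi_i\rangle$ over $i$ and over $|x|\le p^{j-n}$. By the bound for tempered matrix coefficients~\cite{CHH}, these are $\ll d_p\max(1,|x|)^{-1/2}$. Since $d_p\le p^{2n}$, we get $t_j\ll p^{(5n-j)/2}\le p^{-j/12}$ for $j\ge6n$.
\end{proof}

Assume now that $q\nmid N$. For $m\ge0$ put $a_m=\diag(q^m,1)$ and
\[
u_m(z)=\zeta^m\big\langle(\phi|_\rho a_m)(z),\phi(z)\big\rangle\,y^w.
\]
This is a function on $\Ga_0(q^m)\backslash\HS$ whose $L^1$-norm is $O_m(1)$.

\begin{proposition}\label{prop:que}
Fix $m$, and let $\phi$ run through eigenforms of primitive types with $q\nmid N$ and $N\to\infty$. Then every vague limit of $u_m\,d\mu$ is a constant multiple of $d\mu$.
\end{proposition}

Let $C\le N^{O(1)}$ be the conductor of $\ad\pi$. We use the following known results. Sums over $p$ run over the primes $p\le N$ with $p\nmid N$.
\begin{itemize}
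\item[(A)] Let $\lambda^*\ge0$ be multiplicative and bounded by the divisor function. Let $Q_1,Q_2\in\ZZ[X]$ be primitive, nonproportional linear polynomials with positive coefficients of size $N^{O(1)}$. Then for $N^{1/2}\ll x\ll N$,
\[
\sum_{0\le r\le x}\lambda^*(Q_1(r))\lambda^*(Q_2(r))\lessapprox x\exp\sum_p\frac{2\lambda^*(p)-2}p.
\]
This is a special case of~\cite[Corollary~2]{Hen}, applied on dyadic intervals.
\item[(B)] We have $L(1,\ad\pi)\gg N^{-o(1)}$ by~\cite{HL} and Siegel's theorem. If $\pi$ is not dihedral, then
\[
L(1,\ad\pi)\gtrapprox\exp\sum_p\frac{|\lambda(p)|^2-1}p.
\]
Indeed, the standard zero-free region then has no exceptional zero~\cite[Appendix]{HL}, so $L(1,\ad\pi)\asymp L(1+1/\log N,\ad\pi)$. Compare~\cite[Lemma~2]{HS}.
\item[(C)] Let $\sigma$ be a fixed cuspidal representation of $\PGL$ unramified outside $q$, and put $d=2$. Alternatively, let $\sigma=\chi|\cdot|^{it}$ for a fixed Dirichlet character $\chi$ of $q$-power conductor, and put $d=1$. Then
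\[
\mathcal L(\sigma):=C^{-d/4}\,|L(\tfrac12,\ad\pi\times\sigma)|\ll(\log2C)^{-9/10}
\]
by~\cite[Theorem~1]{Sou}. The weak Ramanujan hypothesis required there follows from the temperedness of $\pi$ and Rankin--Selberg theory for $\sigma$. If $\pi$ is dihedral, then $\ad\pi$ is the sum of a character and a cuspidal representation of $\GL$, and $\mathcal L(\sigma)\ll C^{-\delta}$ for some $\delta>0$ by~\cite[Theorems~1.1 and~1.2]{MV}. Both bounds depend polynomially on $t$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:que}]
Put $\Sigma=\sum_p(|\lambda(p)|-1)^2/p$. After passing to a subsequence, we remain in one of two cases.

\emph{Case 1: $\pi$ is not dihedral and $\Sigma\ge10^{-3}\log\log N$.}
We show that for each integer $t\ne0$ the $t$-th Fourier coefficient of $u_m$ tends to zero, locally uniformly in $y$. A vague limit is then invariant under real translations and under $\Ga_0(q^m)$. These generate $\SL(\RR)$, so the assertion follows.

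By~\eqref{eq:bounded} and the Cauchy--Schwarz inequality, the terms with large $\nu$ contribute little, uniformly in $\phi$. It thus suffices to show for fixed $X$ that
\begin{equation}\label{eq:shifted}
\sum_{\substack{n,n'\le XN\\q^mn-n'=tN}}\|c_\phi(n)\|\,\|c_\phi(n')\|\longrightarrow0.
\end{equation}
Define a multiplicative function by $\lambda^*(p^i)=1$ for $p\mid N$, by $\lambda^*(q^i)=i+1$, and by $\lambda^*(p^i)=|\lambda(p^i)|$ otherwise. By~\eqref{eq:coefficients} each summand is at most
\[
\kappa\,\big(n_0\beta(n_0)+n_0'\beta(n_0')\big)\,\lambda^*(n)\lambda^*(n').
\]
For a given $n_0$, the solutions with $n_0\mid n$ are parametrized by two nonproportional linear polynomials in a variable of size $O(N/n_0)$. Their contents divide $q^mn_0$, and removing them changes $\lambda^*$ by a bounded factor. The same holds for a given $n_0'$. If $n_0\le N^{1/2}$ we apply~(A), and then use $\sum\beta(n_0)=1$. The terms with $n_0>N^{1/2}$ contribute $N^{-\eta/2+o(1)}$, by the divisor bound and Lemma~\ref{la:tails}. By~(B), the sum in~\eqref{eq:shifted} is therefore $\lessapprox e^{-\Sigma}+N^{-\eta/3}$, and it tends to zero.

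\emph{Case 2: $\pi$ is dihedral or $\Sigma<10^{-3}\log\log N$.}
If $\pi$ is not dihedral, then~(B), the inequality $x^2-1\ge2(x-1)$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:L1}
L(1,\ad\pi)\gg(\log N)^{-1/10}.
\end{equation}
Maass cusp forms and incomplete Eisenstein series for $\Ga_0(q^m)$ approximate every compactly supported continuous function uniformly. After Mellin inversion, it is therefore enough to show that $\int u_m\psi\,d\mu\to0$ when $\psi$ is a cuspidal eigenform or a unitary Eisenstein series, with polynomial dependence on the spectral parameter in the latter case. Let $\sigma$, as in~(C), be the representation generated by $\psi$ or the character that it is induced from.

We first bound the local Rankin--Selberg integrals by the convexity argument of~\cite[Section~1]{NPS}. For $p\mid N$ and $\operatorname{Re}s>0$ put
\[
J_p(s)=\sum_j\beta_p(j)p^{(n_p-j)(s-1)},\qquad
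\tilde J_p(s)=C_p^{(1-s)/2}\,\frac{\zeta_p(2s)J_p(s)}{L_p(s,\pi\times\bar\pi)},
\]
where $C_p$ is the $p$-part of $C$. By Schur orthogonality, $J_p$ is the Rankin--Selberg integral of $\xi_1$ and $\bar\xi_1$ against the spherical section. By the local theory~\cite{Jac}, the function $\tilde J_p$ is entire and periodic, and $|\tilde J_p(s)|=|\tilde J_p(1-s)|$. On $\operatorname{Re}s=1$ we have $|\tilde J_p|\le1+O(1/p)$. On $\operatorname{Re}s=1-\eta$, Lemma~\ref{la:tails} gives $\tilde J_p\ll(C_p^{1/2}p^{-n_p})^\eta$. By the maximum principle,
\begin{equation}\label{eq:J}
\mathcal J:=\prod_{p\mid N}\ \sup_{1/4\le\operatorname{Re}s\le3/4}|\tilde J_p(s)|
\quad\text{satisfies}\quad
\mathcal J\lessapprox1\quad\text{and}\quad\mathcal J\ll(C^{1/2}/N)^\eta N^{o(1)}.
\end{equation}

Let $\psi$ be cuspidal. Ichino's triple product formula~\cite[Theorem~1.1]{Ich} gives
\[
\Big|\int u_m\psi\,d\mu\Big|^2\ll
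\frac{|L^{(N)}(\frac12,\pi\times\bar\pi\times\sigma)|}{L^{(N)}(1,\ad\pi)^2\,L^{(N)}(1,\ad\sigma)}
\prod_{p\mid N}\Big|\int_{\PGL(\QQ_p)}\frac1{d_p^2}\sum_{i,j}|\langle\pi_p(g)\xi_i,\xi_j\rangle|^2\,\varphi_p(g)\,dg\Big|.
\]
Here the superscript removes the Euler factors at $N$, and $\varphi_p$ is the spherical function of $\sigma_p$. The local integrals at $q$ and $\infty$ are bounded, since $\pi_q$ is tempered and unramified and $\pi_\infty$ is fixed.

Write the Satake parameters of $\sigma_p$ as $p^{\pm(s-1/2)}$ with $1/4\le\operatorname{Re}s\le3/4$. The rest of the integrand is bi-invariant under $\PGL(\ZZ_p)$. We may therefore integrate over $g=\sm yx01$ against $|y|^{s-1}dx\,d^\times y$ instead. Plancherel's theorem in $x$ turns the local integral into
\[
\frac{\zeta_p(1)}{d_p^2}\sum_{i,j}\iint|\xi_i(ty)|^2|\xi_j(t)|^2\,|t|^{-1}|y|^{s-1}d^\times t\,d^\times y=\zeta_p(1)J_p(s)J_p(1-s),
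\]
which is a case of~\cite[Lemma~3.4.2]{MV}. Multiplied by $L_p(1,\ad\sigma)/L_p(\frac12,\pi\times\bar\pi\times\sigma)$, this equals $\zeta_p(1)^2C_p^{-1/2}\tilde J_p(s)\tilde J_p(1-s)$.

If $\psi$ is an Eisenstein series, unfolding gives, with $R$ as after~\eqref{eq:coefficients},
\[
\int u_m\psi\,d\mu\ll(1+|t|)^{O(1)}\,
\frac{|L^{(N)}(\frac12,\pi\times\bar\pi\times\sigma)|}{R\,|L^{(N)}(1,\sigma^2)|}\prod_{p\mid N}|J_p(s_p)|,
\qquad p^{-s_p}=\sigma_p(p)p^{-1/2}.
\]
For both kinds of $\psi$ we arrive at
\[
\Big|\int u_m\psi\,d\mu\Big|^d\lessapprox\mathcal L(\sigma)\,\Big(\frac{\mathcal J}{L(1,\ad\pi)}\Big)^d,
\]
with polynomial dependence on $t$. If $C\le N$, this tends to zero by~(B), (C), and the second bound in~\eqref{eq:J}. If $C>N$, we use the first bound in~\eqref{eq:J}. For dihedral $\pi$ we then save a power of $N$ by~(B) and~(C). For other $\pi$, (C) and~\eqref{eq:L1} give the bound $\lessapprox(\log N)^{-7/10}$.
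\end{proof}

\section{Heights on the Hecke tree}

Let $\cT=q^\ZZ\Ga\backslash\GL^+(\ZZ[1/q])$ be the $(q+1)$-regular tree with origin $o=[1]$. Let $\sfA$ be $q^{-1/2}$ times its adjacency operator, whose spectrum on $\ell^2(\cT)$ is $[-2,2]$. For a parameter $Y$ put $h=\min(\hgt,Y)$. Every $z\in\HS$ gives a function $h_z([g])=h(gz)$ on $\cT$, which we view as a multiplication operator.

\begin{lemma}\label{la:tree}
Let $a>0$. If $Y$ is large enough, then $h_z+Y(\sfA-\lambda)^2\ge a$ on $\ell^2(\cT)$ for all $z\in\HS$ and $\lambda\in[-2,2]$.
\end{lemma}
\begin{proof}
Otherwise, along a sequence $Y\to\infty$, there are points $z$ and unit vectors $\psi$ such that $\langle h_z\psi,\psi\rangle\le a$ and $(\sfA-\lambda)\psi\to0$ for a fixed $\lambda=2\cos\theta$. Choose an end of $\cT$, so that each vertex $v$ has one parent $v^-$ and $q$ children. Then $(U\psi)(v)=q^{-1/2}\psi(v^-)$ defines an isometry, and $\sfA=U+U^*$.

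Put $\psi_i=(1-UU^*)U^{*i}\psi$. For each $m$ we have an orthogonal decomposition $\psi=\sum_{i<m}U^i\psi_i+U^mU^{*m}\psi$. Moreover $\psi_{i+1}+\psi_{i-1}-\lambda\psi_i\to0$, where $\psi_{-1}=0$. Hence $\psi_i=\frac{\sin(i+1)\theta}{\sin\theta}\psi_0+o(1)$. These coefficients, understood as limits if $\sin\theta=0$, are not square summable. It follows that $\psi_0\to0$, and then that
\begin{equation}\label{eq:wold}
\psi-U^mU^{*m}\psi\longrightarrow0\quad\text{for every }m.
\end{equation}
The numbers $\operatorname{Re}\langle U^{*m}\psi,\psi\rangle$ satisfy the same approximate recursion, with initial values $1$ and $\lambda/2+o(1)$. They therefore tend to $\cos m\theta$. There are infinitely many $m\ge1$ with $\cos m\theta\ge0.9$, and for these $\|U^{*m}\psi-\psi\|^2\le0.2+o(1)$.

Call $\hgt(gz)$ the height of the vertex $[g]$, and let $\mathcal B$ be the set of vertices of height at most $100a$. For large $Y$, the mass of $|\psi|^2$ on $\mathcal B$ is at least $0.99$. For each $m$ as above, the mass of $|U^{*m}\psi|^2$ on $\mathcal B$ is thus eventually at least $1/4$.

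Every vertex in $\mathcal B$ has a descendant of generation $m$ and of height at least $cq^m$, where $c=3/(400a)$. To see this, represent the vertex by a lattice $L\subset\CC$ with reduced basis $x_1,x_2$. Its height is $\operatorname{covol}(L)/|x_1|^2$, and $|x_1x_2|^2\le\frac43\operatorname{covol}(L)^2$. So the lattices $\ZZ x_i+q^mL$ have height at least $cq^m$. For $i=1,2$ they form two rays with different first steps, and one of these rays consists of descendants.

At such a descendant of $v$, the function $U^mU^{*m}\psi$ has the value $q^{-m/2}(U^{*m}\psi)(v)$. By~\eqref{eq:wold}, the vertices of height at least $cq^m$ carry a mass of $|\psi|^2$ that is at least $q^{-m}/4-o(1)$. Summing over any finite set of admissible $m$ yields
\[
a\ge\langle h_z\psi,\psi\rangle\ge\sum_mc\,(q^m-q^{m-1})\,q^{-m}/4-o(1).
\]
The sum can be made arbitrarily large, which is a contradiction.
\end{proof}

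We now transfer this lemma to eigenforms.

\begin{proposition}\label{prop:transfer}
Let $a>0$ and $H\ge1$. There are $Y$ and finitely many real polynomials $P_i$, depending only on $a$ and $q$, with $\sum P_i^2\le2$ on $[-2,2]$ and with the following property. Let $\Pi$ be the spectral projection for the interval $[0,a]$ of the nonnegative operator
\[
\cD=\sum_iP_i(\sfT)\,h\,P_i(\sfT)\quad\text{on }L^2_w(\rho).
\]
Then, uniformly for eigenforms $\phi$ of primitive types with $q\nmid N$ and $N\to\infty$,
\[
\|\Pi\phi\|=o(1)\qquad\text{and}\qquad\sum_nW(H\nu)\|c_\phi(n)\|^2\ge\frac3{\pi H}-o(1).
\]
\end{proposition}
\begin{proof}
Choose $Y\ge a+2$ such that Lemma~\ref{la:tree} holds for $a+2$. By approximating a fine partition of unity, choose $P_i$ and $\lambda_i\in[-2,2]$ with
\[
1\le\sum P_i(x)^2\le2,\qquad\sum P_i(x)^2(x-\lambda_i)^2\le1/Y\qquad(|x|\le2).
\]
Then $\cD_z=\sum P_i(\sfA)h_zP_i(\sfA)$ has its spectrum in $[a+1,2Y]$ for every $z$.

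Consider a sequence of eigenforms. We may assume that their $\sfT$-eigenvalues $\lambda_\phi$ tend to some $\lambda$ and that all $u_m\,d\mu$ converge vaguely. By Proposition~\ref{prop:que}, the limit of $u_0\,d\mu$ is $c\,d\mu_0$, where $\mu_0=\frac3\pi\mu$ is the probability measure and $0\le c\le1$. The compact set $\{\hgt\le H\}$ has $\mu_0$-measure $1-3/(\pi H)$. With~\eqref{eq:parseval}, this gives the second assertion.

For $G\in L_w^2(\rho)$ define $G_z:\cT\to V$ by $G_z([g])=\zeta^my^{w/2}(G|_\rho g)(z)$ if $\det g=q^m$. Then $(\sfT G)_z=\sfA G_z$ and $(hG)_z=h_zG_z$. Let $\varphi_\lambda$ be the radial eigenfunction of $\sfA$ with eigenvalue $\lambda$ and $\varphi_\lambda(o)=1$. The average of $\phi_z$ over the sphere of radius $m$ is $\varphi_{\lambda_\phi}([a_m])\phi_z(o)$. This identifies the constants in Proposition~\ref{prop:que}: the limit of $u_m\,d\mu$ is $c\,\varphi_\lambda([a_m])\,d\mu_0$.

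Let $Q$ be a real polynomial that is nonnegative on $[a+1,2Y]$. Then $X_z=Q(\cD_z)$ is a nonnegative operator on $\ell^2(\cT)$. Its kernel has finite range, is continuous in $z$, and satisfies $X_{gz}(v,v')=X_z(vg,v'g)$. We have
\[
\langle Q(\cD)\phi,\phi\rangle=\sum_m\int_{\Ga_0(q^m)\backslash\HS}X_z(o,[a_m])\,u_m(z)\,d\mu.
\]
If $\hgt(z)$ is large, then $h_z=Y$ on a large ball around $o$. In that case $X_z(o,\cdot)$ agrees with the kernel of $Q_\infty(\sfA)$, where $Q_\infty=Q(Y\sum P_i^2)$ is nonnegative on $[-2,2]$. Subtracting this kernel leaves compactly supported test functions. Therefore
\begin{equation}\label{eq:limit}
\langle Q(\cD)\phi,\phi\rangle\longrightarrow(1-c)Q_\infty(\lambda)+c\hat X(\lambda),\qquad
\hat X(\lambda)=\int_{\Ga\backslash\HS}\sum_vX_z(o,v)\varphi_\lambda(v)\,d\mu_0.
\end{equation}

We claim that the polynomial $\hat X$ is nonnegative on $[-2,2]$. For kernels with the above invariance put $\operatorname{tr}X=\int X_z(o,o)\,d\mu_0$. The Fricke involution of $\Ga_0(q)\backslash\HS$ exchanges $o$ and $[a_1]$, so $\operatorname{tr}(X\sfA)=\operatorname{tr}(\sfA X)$. For a real polynomial $P$, the Plancherel formula of the tree then gives
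\[
\int_{-2}^2\hat X\,P^2\,d\mu_{\mathrm{Pl}}=\operatorname{tr}\big(XP(\sfA)^2\big)=\operatorname{tr}\big(P(\sfA)XP(\sfA)\big)\ge0.
\]
The Plancherel measure $\mu_{\mathrm{Pl}}$ has support $[-2,2]$, and the claim follows.

So the limit in~\eqref{eq:limit} is nonnegative for every such $Q$. The operators $\cD$ are uniformly bounded. Hence every limit of their spectral measures at $\phi$ is supported in $[a+1,2Y]$, and $\|\Pi\phi\|\to0$.
\end{proof}

\section{Periods}

The next lemma says that a cusp form with a small $k$-th period has little mass high in the cusp.

\begin{lemma}\label{la:height}
Let $\rho$ be any type of level $N$, let $G,G'\in\rmS_w(\rho)$, and put
\[
R=\|G\|+\|G'\|+\dist\big(r_k(G)+\rho(\iota)r_k(G'),\,V^\partial\big).
\]
Then, with constants that depend only on $k$ and $l$,
\[
\sum_{n<N/2}\frac{\|c_G(n)\|^2}{\nu^{k-l+1}}\ll R^2
\qquad\text{and}\qquad
\int_{\Ga\backslash\HS}\hgt(z)\,\|G(z)\|^2y^w\,d\mu\ll R^2.
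\]
\end{lemma}
\begin{proof}
Put $u=I_k(G)+\rho(\iota)I_k(G')$ and $u'=i^w(I_l(G)+\rho(-\iota)I_l(G'))$. By~\eqref{eq:split}, there are $\alpha,\alpha'\in V^T$ such that
\[
v:=u-\alpha=\rho(S)(\alpha'-u')+O(R).
\]
Since $k\ge l$, we have $|1-e(\nu)|\,m_l(\nu)\ll e^{-\nu}$. By~\eqref{eq:bounded}, it follows that $\|(1-\rho(T))u'\|\ll R$, and hence $\|(1-\rho(T'))v\|\ll R$.

Let $u^\flat$ be the part of $u$ that comes from the coefficients of $G$ and $G'$ with $n<N/2$. Its terms lie in the pairwise distinct eigenspaces $V_{\pm n}$, all of which are orthogonal to $V^T$. By~\eqref{eq:bounded}, we have $\|u-u^\flat\|\ll R$, so
\[
\dist(v,V^\Ga)\ge\dist(u,V^T)\ge\|u^\flat\|-O(R).
\]
For small $\delta>0$, separating the terms with $\nu\le\delta$ gives
\[
\|(1-\rho(T))v\|=\|(1-\rho(T))u\|\le2\pi\delta\|u^\flat\|+O_\delta(R).
\]
We insert these three estimates into~\eqref{eq:tau} and choose $\delta$ small enough. This yields $\|u^\flat\|\ll R$, which implies the first bound. By Parseval's identity and~\eqref{eq:bounded}, the integral in the second bound is $\ll\|G\|^2+\sum_{n<N/2}\|c_G(n)\|^2/\nu$.
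\end{proof}

\subsection{A theta lift}

Let $\cV$ be the space of functions on $\Mat(\ZZ/N)$. The group $\tilde\Ga$ generated by $\Ga\times\Ga$ and $(\iota,\iota)$ acts unitarily on $\cV$ by
\begin{align*}
\Omega(\ga,1)x(A)&=x(A\ga),&\Omega(1,T)x(A)&=e(\det A/N)\,x(A),\\
\Omega(\iota,\iota)x(A)&=x(A\iota),&\Omega(1,S)x(A)&=N^{-2}\sum_Be(-\operatorname{tr}(AB^\#)/N)\,x(B).
\end{align*}
The formulas on the right define the Weil representation of the lattice $N\Mat(\ZZ)$ with the quadratic form $\det/N$. The map $A\mapsto A\iota$ reverses the sign of this form. So conjugation by $\Omega(\iota,\iota)$ inverts $\Omega(1,T)$ and $\Omega(1,S)$, as it must.

For $f\in\rmS_w(\Ga(N))$ define a $\cV$-valued function $\Theta_f(z,\tau)$ with components
\[
\Theta_{f,A}(z,\tau)=\sum_g(\det g)^{w/2-1}\,(f|g)(z)\,e(\tau\det g/N).
\]
Here $g$ runs through the integral matrices $g\equiv A\pmod N$ of positive determinant, modulo $\Ga(N)$ on the left. This is a classical form of Shimizu's lift~\cite{Shi}. We recall why it is modular.

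\begin{lemma}\label{la:theta}
The function $\Theta_f$ is a cusp form of weight $w$ in each variable, and it transforms under $\Ga\times\Ga$ by $\Omega$.
\end{lemma}
\begin{proof}
Only the transformation in $\tau$ requires an argument. For $g=\sm abcd$ and $z'\in\HS$ put $L_g=a\bar z+b-z'(c\bar z+d)$. The Siegel theta functions
\[
\operatorname{Im}\tau\sum_{g\equiv A}\Big(\frac{L_g}y\Big)^we\Big(\frac{\bar\tau\det g}N\Big)\exp\Big(-\frac{\pi\operatorname{Im}\tau\,|L_g|^2}{Nyy'}\Big)
\]
have weight $w$ in $\tau$ for the Weil representation~\cite[Theorem~4.1]{Bor}. We integrate them against $f(z')\,d\mu(z')$ over $\Ga(N)\backslash\HS$ and unfold. Singular $g$ contribute nothing, since $f$ is cuspidal. If $\det g<0$, the exponential is radial about the point $g\bar z$, at which the holomorphic function $f(z')L_g^w$ vanishes. These terms therefore vanish too. If $\det g>0$, then $|L_g|^2/(yy')=4\det g\,\cosh^2(\dist(z',gz)/2)$, and the mean value property gives the contribution $(-2i)^wN(\det g)^{w/2-1}(f|g)(z)\,e(\tau\det g/N)$. Hence the integral is a nonzero constant multiple of $\Theta_{f,A}$.
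\end{proof}

The Mellin transform in $\tau$ shows that, up to a nonzero constant and by analytic continuation,
\begin{equation}\label{eq:mellin}
(1\otimes r_{w-1})\Theta_{f,A}=\sum_g(\det g)^{-w/2-s}\,f|g\ \Big|_{s=0}.
\end{equation}
We set $x_f=\big(1+(-1)^l\Omega(\iota,\iota)\big)(r_k\otimes r_{w-1})\Theta_f\in\cV$.

\subsection{Products of Eisenstein series}

Let $N\ge3$. For $v\in(\ZZ/N)^2$ let $E_{j,v}=\sum'_{(c,d)\equiv v}(cz+d)^{-j}$, defined by Hecke summation if $j\le2$. By~\cite{Hec}, the differences $E_{j,v}-E_{j,0}$ lie in $\cE_j(N)$. Apart from a multiple of $1/y$ in weight two, the constant term of $E_{j,(c,d)}$ is
\begin{equation}\label{eq:constant}
\mathfrak a_j(c,d)=\mathbf 1_{c=0}\,Z_j(d)+\mathbf 1_{j=1}\,\mathfrak b(c),\qquad Z_j(d)=\sideset{}{'}\sum_{m\equiv d\ (N)}m^{-j}.
\end{equation}
Here $\mathfrak b$ is an odd function, and the last sum is taken symmetrically. We abbreviate $\cP(N)=\cE_k(N)\cdot\cE_l(N)$, and write $\cP^0(N)$ for its subspace of cusp forms. Both spaces are stable under $\Ga$.

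\begin{lemma}\label{la:relation}
Let $f\in\rmS_w(\Ga(N))$ be orthogonal to $\cP^0(N)$. There are constants $\alpha_\ga$ and functions $x_1,x_2$ such that, for every $B\in\Mat(\ZZ/N)$ with rows $v$ and $v'$,
\begin{equation}\label{eq:relation}
x_f(B^\#)=x_1(v)+x_2(v')+\sum_{\ga\in\SL(\ZZ/N)}\alpha_\ga\,\overline{\mathfrak a_l(v\ga)\,\mathfrak a_k(v'\ga)}.
\end{equation}
In particular, $x_f\in\cV^{(T,1)}+\cV^{(T',1)}+\cV^{(1,T)}$.
\end{lemma}
\begin{proof}
Khuri-Makdisi and Raji~\cite[Propositions~2.2 and~2.5]{KMR} unfold the Petersson product $\langle f,E_{l,v}E_{k,v'}\rangle$, for all $k,l\ge1$, into a sum over the cosets $M\Ga(N)$ of integral matrices $M\equiv B$. Singular matrices contribute zero. Those of positive determinant contribute a nonzero constant times the value of $\sum_M(\det M)^{-w/2-s}r_k(f|M^{-1})$ at $s=0$. By~\eqref{eq:mellin} with $g=M^\#$, this is a multiple of $(r_k\otimes r_{w-1})\Theta_{f,B^\#}$.

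Replacing $M$ by $\iota M$ reduces negative determinants to positive ones and introduces the sign $(-1)^k$. We have $(\iota B)^\#=-B^\#\iota$ and $\Theta_{f,-A}=(-1)^w\Theta_{f,A}$. So $\langle f,E_{l,v}E_{k,v'}\rangle$ equals $x_f(B^\#)$, up to a nonzero constant independent of $B$.

By assumption, the restriction of $\langle f,\cdot\rangle$ to $\cP(N)$ factors through the constant terms at the cusps. Applying this to $(E_{l,v}-E_{l,0})(E_{k,v'}-E_{k,0})$ gives~\eqref{eq:relation}. As functions of $B^\#$, its first two terms are fixed by $(T',1)$ and $(T,1)$, respectively. Since $k\ge2$, formula~\eqref{eq:constant} splits each remaining term into two parts. One is supported on $\det B\equiv0$ and is fixed by $(1,T)$. The other, which occurs only for $l=1$, is invariant under $v\mapsto v+v'$ and is fixed by $(T,1)$.
\end{proof}

\section{Cusp forms}

We first treat primitive types of large level.

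\begin{theorem}\label{thm:new}
Let $\rho$ be a primitive type of level $N$, where $q\nmid N$ and $N$ is sufficiently large in terms of $k$, $l$, and $q$. If all components of $F\in\rmS_w(\rho)$ are orthogonal to $\cP^0(N)$, then $F=0$.
\end{theorem}
\begin{proof}
Suppose that $F=\sum x_\phi\phi\ne0$, where $\phi$ runs through an orthonormal basis of eigenforms. By Lemma~\ref{la:mult-one}, we have $V_1=\CC e_1$ and $c_\phi(1)=\ga_\phi e_1$ with $\ga_\phi\ne0$. Put
\[
\Xi(z,\tau)=\sum_\phi y_\phi\,\phi(z)\otimes\phi(\tau),\qquad y_\phi=N^{(w-1)/2}x_\phi/\ga_\phi.
\]
We scale $F$ so that $\sum|y_\phi|^2=1$. Let $\Xi_b=\sum y_\phi\,\phi\otimes c_\phi(b)\in\rmS_w(\rho)\otimes V_b$, for $b\ge1$, be the Fourier coefficients of $\Xi$ in $\tau$.

\emph{Step 1: the double period of $\Xi$.}
We apply the theta lift to the components of $F$. Then $\Theta_F$ takes values in $V\otimes\cV$, with $\tilde\Ga$ acting on $\cV$ only. On $V\otimes V$ we let $\tilde\Ga$ act by $\rho\otimes\rho$. For a unit $b$ let $e_b^*$ be the functional that sends $D_be_1$ to $1$ and kills the other eigenspaces of $\rho(T)$.

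Let $A\in\GL(\ZZ/N)$ and $n\equiv\det A$. The cosets of determinant $n$ in the definition of $\Theta_{F,A}$ represent $\Ga\backslash\Delta_n$. Hence
\[
\rho(A)^{-1}\Theta_{F,A}=\sum_{n\equiv\det A}n^{(w-1)/2}\,\rmT_nF(z)\,e(n\tau/N)=(1\otimes e_{\det A}^*)\,\Xi.
\]
Let $\mathcal U\subseteq(V\otimes\cV)\oplus(V\otimes V)$ be spanned by the values of $(\Theta_F,\Xi)$ and their images under $(\iota,\iota)$. It is stable under $\tilde\Ga$ by Lemma~\ref{la:theta}. Since $e_b^*\rho(\iota)=e_{-b}^*$, every $(x,x')\in\mathcal U$ satisfies $\rho(A)^{-1}x(A)=(1\otimes e^*_{\det A})x'$ for all invertible $A$.

If $x=0$, it follows that $x'$ is killed by $1\otimes e_b^*\rho(\ga)$ for all units $b$ and all $\ga\in\Ga$. These functionals $e_b^*\rho(\ga)$ span the dual of $V$, so $x'=0$. Thus $\mathcal U$ is the graph of an equivariant map. Extending it by zero on an orthogonal complement, we obtain a $\tilde\Ga$-map $V\otimes\cV\to V\otimes V$ that sends $\Theta_F$ to $\Xi$. Lemma~\ref{la:relation} now gives
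\begin{equation}\label{eq:double}
\big(1+(-1)^l\rho(\iota)\otimes\rho(\iota)\big)(r_k\otimes r_{w-1})\,\Xi\ \in\ V^\partial\otimes V+V\otimes V^T.
\end{equation}

\emph{Step 2: an upper bound for heights.}
Let $\mathcal K$ be the space of pairs $(G,G')\in\rmS_w(\rho)^2$ with $r_k(G)+\rho(\iota)r_k(G')\in V^\partial$. For $G\in\rmS_w(\rho)\otimes V$ let $\delta(G)$ be the distance from $(G,0)$ to $\mathcal K\otimes V$. This seminorm is at most $\|G\|$, and it is invariant under unitary operators on the factor $V$. We apply Lemma~\ref{la:height} to the components of the nearest point of $\mathcal K\otimes V$. Since $h\le\hgt$ and $h\le Y$, this gives
\begin{equation}\label{eq:upper}
\langle hG,G\rangle\le C_0\|G\|^2+O_Y\big(\delta(G)^2\big),
\end{equation}
where $C_0$ depends only on $k$ and $l$, and not on $Y$.

Because $w\ge3$, we have $m_1(\nu)\ll e^{-\nu}$. So~\eqref{eq:bounded} and~\eqref{eq:split} show that
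\[
(1\otimes r_{w-1})\,\Xi=\sum_{b<N/2}m_{w-1}(b/N)\,\Xi_b+\Psi,\qquad\|\Psi\|\ll1.
\]
Let $\Psi_b$ be the component of $\Psi$ in $\rmS_w(\rho)\otimes V_b$. For $0<b<N/2$, the component of~\eqref{eq:double} in $V\otimes V_b$ says that
\[
\Big(m_{w-1}(b/N)\,\Xi_b+\Psi_b,\ (-1)^l(1\otimes\rho(\iota))\Psi_{-b}\Big)\in\mathcal K\otimes V.
\]
Therefore $\delta(\Xi_b)^2\ll(b/N)^{w-1}(\|\Psi_b\|^2+\|\Psi_{-b}\|^2)$. For $b\ge N/2$ we use $\delta(\Xi_b)\le\|\Xi_b\|$, the bound~\eqref{eq:bounded}, and the exponential decay of $W$. Together these give
\[
\sum_bW(Hb/N)\,\delta(\Xi_b)^2\ll H^{1-w}\qquad(H\ge1).
\]
We have $(\sfT\otimes1)\Xi=(1\otimes\sfT)\Xi$. By~\eqref{eq:hecke}, the form $\sfT\Xi_b$ is thus the sum of $\Xi_{qb}$ and $\Xi_{b/q}$, each twisted by a unitary operator on $V$. Consequently, for every polynomial $P$ and $H\ge q^{\deg P}$,
\begin{equation}\label{eq:delta}
\sum_bW(Hb/N)\,\delta\big(P(\sfT)\Xi_b\big)^2\ll_PH^{1-w}.
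\end{equation}

\emph{Step 3: comparison with equidistribution.}
Choose $Y$ and the $P_i$ by Proposition~\ref{prop:transfer} for $a=2C_0+1$. Fix a large $H$, abbreviate $W_b=W(Hb/N)$, and let $N\to\infty$. Orthonormality in the first variable gives
\[
\mathfrak m:=\sum_bW_b\|\Xi_b\|^2=\sum_\phi|y_\phi|^2\sum_bW_b\|c_\phi(b)\|^2\ge\frac3{\pi H}-o(1).
\]
Formula~\eqref{eq:parseval} and orthonormality in the second variable give
\[
\sum_bW_b\|\Pi\,\Xi_b\|^2\le\|(\Pi\otimes1)\Xi\|^2=\sum_\phi|y_\phi|^2\|\Pi\phi\|^2=o(1).
\]
We now use $\cD\ge a(1-\Pi)$ for a lower bound. For an upper bound we use~\eqref{eq:upper}, \eqref{eq:delta}, and $\sum P_i^2\le2$. The result is
\[
(2C_0+1)\,\mathfrak m-o(1)\le\sum_bW_b\langle\cD\,\Xi_b,\Xi_b\rangle\le2C_0\,\mathfrak m+O(H^{1-w}).
\]
Hence $3/(\pi H)\le O(H^{1-w})+o(1)$, where the implied constant is independent of $H$ and $N$. Since $w\ge3$, this is false if first $H$ and then $N$ is large enough.
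\end{proof}

It remains to consider forms whose own level is bounded. No coprimality condition is needed for them.

\begin{theorem}\label{thm:old}
For every positive integer $N'$ and all sufficiently large $M$, we have $\rmS_w(\Ga(N'))\subseteq\cP^0(MN')$.
\end{theorem}
\begin{proof}
Put $N=MN'$. The orthogonal projection to $\cP^0(N)$ commutes with $\Ga$. It thus suffices to show that a form $f\in\rmS_w(\Ga(N'))$ orthogonal to $\cP^0(N)$ is zero.

For $B\in\GL(\ZZ/N')$ let $f_B\in\rmS_w(\Ga(N'))$ be the right side of~\eqref{eq:mellin}, formed at level $N'$ for the class $B$. The map $f\mapsto\sum_bf_{\diag(1,b)}$ is diagonal in a basis of Hecke eigenforms. Its eigenvalues are the numbers $L^{(N')}(\frac{w-1}2,\pi)$. They are nonzero, by the Euler product if $w>3$ and by~\cite{JS} if $w=3$. It is therefore enough to show that all $f_B$ vanish.

Consider the sets $\mathfrak c=(B+N'\Mat(\ZZ))A$ with $B\in\GL(\ZZ/N')$ and $A\in\Ga\backslash\Delta_M$. Each is a union of classes modulo $N$, and $\GL(\ZZ)$ permutes these sets by right multiplication. The permutation representation is a type $(\rho,V)$ of level $N$, and $G_{\mathfrak c}=f_B|A$ defines a form $G\in\rmS_w(\rho)$. Summation over the classes in each $\mathfrak c$ defines a map $\cV\to V$ that commutes with right multiplication. By~\eqref{eq:mellin}, it sends $x_f$, formed at level $N$, to a nonzero constant times
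\[
x=r_k(G)+(-1)^l\rho(\iota)r_k(G).
\]

\emph{The case $N'>1$.} The matrices in $\mathfrak c$ have nonzero determinant modulo $N$, so the map $\cV\to V$ kills $\cV^{(1,T)}$. Lemma~\ref{la:relation} gives $x\in V^\partial$. We have $\|G(z)\|^2y^w=\sum_Au(Az)$ for the $\Ga$-invariant function $u=\sum_B|f_B|^2y^w$. Let $h^{(M)}(z)$ be the average of $h(Az)$ over $A\in\Ga\backslash\Delta_M$. Since this averaging operator is self-adjoint, Lemma~\ref{la:height} yields
\[
\int_{\Ga\backslash\HS}u\,h^{(M)}\,d\mu\le C_1\int_{\Ga\backslash\HS}u\,d\mu,
\]
with $C_1$ depending only on $k$ and $l$. The height is not integrable, so we can fix $Y$ such that the mean of $h$ exceeds $C_1+1$. By the equidistribution of Hecke points~\cite{COU}, $h^{(M)}$ tends to this mean in $L^2$ as $M\to\infty$. The $f_B$ lie in a fixed finite dimensional space, so $\|u\|_2\ll_{N'}\|u\|_1$. For large $M$ this forces $u=0$.

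\emph{The case $N'=1$.} Here $w$ is even. A large $M$ either has a large prime factor or is a large multiple of a bounded prime. By the first case, we may thus assume that $M=p$ is a large prime. There is only one form $f_B$, which we call $g$. Suppose that $g\ne0$ and normalize $\|g\|=1$.

The sets $\mathfrak c$ are indexed by $t\in\mathbb P^1(\FF_p)$, with $G_t(z)=p^{-w/2}g((z-t)/p)$ for $t\ne\infty$. We have $\|G\|^2=p+1$, and $\|c_G(n)\|=|c_g(n)|$ for $n<p$. The space $V^\partial$ consists of the functions that are constant on $\FF_p^\times$. For $t\in\FF_p^\times$, we sum~\eqref{eq:relation} over the matrices with rows $tv$ and $v$, where $v\in\FF_p^2$. This gives constants $\alpha,\alpha'$ with
\[
x(t)=\alpha\,x_0(t)+\alpha',\qquad x_0(t)=\sum_{d\bmod p}Z_l(td)\,Z_k(d).
\]
We have $Z_j(d)=d^{-j}+O(p^{-j})$ for $0<|d|<p/2$, and $Z_j(0)\ll p^{-j}$. Hence
\[
x_0(1)=2\sum_{d\ge1}d^{-w}+o(1),\qquad\sum_{t\ne0}|x_0(t)|\ll\log p.
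\]
The function $y^{w/2}g(iy-t/p)$ is bounded, and it decays exponentially in $y$ and in $1/(p^2y)$. Therefore $x(t)\ll p^{(k-l)/2}\log p$. Comparing $t=1$ with a value of $t$ at which $x_0(t)=o(1)$ gives $\alpha\ll p^{(k-l)/2}\log p$. It follows that $\dist(x,V^\partial)\ll p^{(k-l)/2}(\log p)^2$. After division by $p^{k-l+1}$, Lemma~\ref{la:height} becomes
\[
\sum_{n<p/2}\frac{|c_g(n)|^2}{n^{k-l+1}}\ll p^{l-k}+\frac{(\log p)^4}p.
\]
The form $g$ lies on the unit sphere of $\rmS_w(\Ga)$, which is compact. If $k>l$, the left side is bounded below and the right side tends to zero. If $k=l$, the right side is bounded and the left side tends to infinity, by the Rankin--Selberg asymptotic for $\sum_{n\le X}|c_g(n)|^2$. Both are impossible for large $p$.
\end{proof}

\section{Eisenstein series}

To pass from cusp forms to all modular forms, we only need to produce arbitrary constant terms.

\begin{lemma}\label{la:constant}
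For $N\ge3$ we have $\rmM_w(\Ga(N))=\cP(N)+\rmS_w(\Ga(N))$.
\end{lemma}
\begin{proof}
The space $\cE_l(N)$ has dimension at least two. The constant terms at the cusps define functionals on it whose common kernel is zero, and $\Ga$ permutes them transitively up to sign. So they are all nonzero, and they are not all proportional. Given a cusp $\mathfrak s$, there are thus a cusp $\mathfrak s'$ and a form $E\in\cE_l(N)$ that vanishes at $\mathfrak s'$ but not at $\mathfrak s$. Since $k\ge2$, there is $E'\in\cE_k(N)$ that is nonzero at $\mathfrak s$ and vanishes at all cusps other than $\mathfrak s$ and $\mathfrak s'$. Then $\mathfrak s$ is the only cusp at which $EE'$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\ge3$ be prime to $q$, and suppose that~\eqref{eq:main} fails. By Lemma~\ref{la:constant}, the orthogonal complement of $\cP^0(N)$ in $\rmS_w(\Ga(N))$ is a nonzero representation of $\SL(\ZZ/N)$. An irreducible constituent gives a cusp form $F\ne0$ with values in an irreducible representation $\sigma$ of $\SL(\ZZ/N)$, all of whose components are orthogonal to $\cP^0(N)$.

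Let $N'\mid N$ be minimal such that $\sigma$ is trivial on $\Ga(N')$. For $p\mid N'$, the conjugates of $T^{N'/p}$ generate $\Ga(N'/p)/\Ga(N')$. So $\sigma(T)$ has order $N'$. Any irreducible representation $\rho$ of $\GL(\ZZ/N')$ that contains $\sigma$ is therefore a primitive type, and $F\in\rmS_w(\rho)$.

Since $\cP^0(N')\subseteq\cP^0(N)$, Theorem~\ref{thm:new} bounds $N'$ in terms of $k$, $l$, and $q$. Theorem~\ref{thm:old} then bounds $N/N'$. Hence $N$ is bounded.
\end{proof}

\end{document}
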